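\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ntt}[equation]{}

\newcommand{\A}{\mathrm{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}

\title[Cubic gradings and Serre Conjecture II]
{Cubic gradings and Serre Conjecture II for type $\E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

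\begin{document}

\begin{abstract}
We prove the Serre Conjecture~II for inner and outer groups of type $\E_6$ with Tits algebra of index $9$ over fields of characteristic zero whose absolute Galois group does not involve the alternating group $\mathfrak A_4$. Over an arbitrary field of characteristic zero and cohomological dimension $\le2$ we show that every torsor under such a group is split by a cubic extension and by a tower of quadratic and quartic extensions, and that a torsor split by a tower of quadratic extensions is trivial. The tools are $\zz/3\zz$-gradings of $\E_6$ and $\E_8$, power operations on torsors and Kummer elements of algebras of degree $3$.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with torsors under anisotropic groups of type $\E_6$ over fields of cohomological dimension $\le 2$. We prove a descent theorem of Springer type for them and use it to obtain new cases of the Serre Conjecture~II.

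By Springer's theorem a quadric with a point of odd degree has a rational point. Analogues for other homogeneous varieties are due, among others, to Bayer-Fluckiger and Lenstra \cite{BFL}, to Gille \cite{Gi97} and, for the parabolic subgroups of type $1,2,6$ in $\E_6$, to Geldhauser and Petrov \cite{GP}. As the last article points out, such results are closely tied to the Serre Conjecture~II. It predicts that $\HH^1(F,G)=1$ for every simply connected semisimple group $G$ over a perfect field $F$ with $\cd F\le2$.

The conjecture was proved by Merkurjev and Suslin for inner type $\A$ \cite{Su} and by Bayer-Fluckiger and Parimala for the other classical groups and for types $\mathrm G_2$ and $\mathrm F_4$ \cite{BP}. For type $\E_6$ the Tits algebra has index $1$, $3$, $9$ or $27$. Gille \cite{Gi01} and Chernousov \cite{Ch} settled the indices $1$ and $3$, where the group turns out to be isotropic. Groups of index $9$ or $27$ are always anisotropic, and these results do not cover them (see \cite{Gi19}).

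We treat the index $9$. Let $G$ be a simply connected group of type $\E_6$ with Tits algebra of index $9$ over a field $F$ of characteristic $0$ with $\cd F\le 2$. Theorem~\ref{thm:main} says that every $G$-torsor is split by a cubic extension and by a tower of quadratic and quartic extensions, and that a nontrivial $G$-torsor stays nontrivial over quadratic extensions. It also says that $\HH^1(F,G)=1$ if $\mathfrak A_4$ is not involved in the absolute Galois group of $F$, e.g., if this group is pronilpotent or prosupersolvable.

This falls short of the whole conjecture for $\E_6$ in two respects. We do not treat the index $27$. For the index $9$ over a general field we only reduce the conjecture to descent along quartic extensions. Degree $4$ was also the last open case of the analogous problem for cubic surfaces, solved by Alexeev and Schreieder \cite{AS}, but we do not know how to apply their theorem here.

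Several of the ideas have predecessors. Joining two torsors by a family over the projective line and controlling its ramification is the method of Gille \cite{Gi01}. Geldhauser and Petrov \cite{GP} obtain a reduction of the structure group from an involution and a parabolic subgroup in general position; we do the same with automorphisms of order $3$. Power operations on $\HH^1$ over local and global fields were introduced by Borovoi and Reichstein \cite{BR}. The operations used below are built from the Kostant section, and we claim no functoriality in the group.

\section{Preliminaries on algebraic groups and gradings}

All fields have characteristic $0$. Simple roots are numbered as in Bourbaki.

\begin{ntt}[Tits class]
Let $G_0$ be a quasi-split adjoint group of type $\E_6$ over $F$, let $K$ be its splitting field, so that $[K:F]\le2$, and let $Z$ be the center of its simply connected cover. A class $\xi\in\HH^1(F,G_0)$ defines a twisted group $G_\xi$ with Lie algebra $\g_\xi$ and a class $t(\xi)\in\HH^2(F,Z)$. Over $K$ we have $Z\simeq\mu_3$, and $t(\xi)_K$ is the Brauer class of a Tits algebra of $G_\xi$. Its index is denoted by $\ind\xi$. If $K\ne F$, this Brauer class has trivial corestriction, so the algebras representing it have unitary involutions over $F$ (see \cite[\S\S3, 27]{KMRT}).
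\end{ntt}

\begin{ntt}[Cohomological dimension two]\label{ntt:cd}
Assume that $\cd F\le2$. The same then holds for all algebraic extensions of $F$. We will use the following results, in which $G$ is semisimple and simply connected.
\begin{enumerate}
\item[(i)] If all simple factors of $G_{\bar F}$ have type $\A$, then $\HH^1(F,G)=1$. In particular, reduced norms are surjective \cite{Su}, \cite{BP}.
\item[(ii)] The map $\HH^1(F,G)\to\HH^1(F,G^{ad})$ has trivial kernel.
\item[(iii)] If $G$ has type $\E_6$ and Tits algebra of index $\le3$, then $\HH^1(F,G)=1$, and $G$ has a parabolic subgroup of type $2$ defined over $F$.
\item[(iv)] A group of type $\E_8$ which splits over a cyclic extension of degree $2$ or $3$ is split.
\end{enumerate}
For (ii)--(iv) see \cite{Gi01}, and also \cite{Ch}, \cite{Gi19}.
\end{ntt}

\begin{ntt}[Torsors over the affine line]\label{ntt:line}
Let $G$ be a connected reductive group over $F$. By the theorem of Raghunathan and Ramanathan \cite{RR}, every $G$-torsor over $\mathbb A^1_F$ comes from $F$.

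A $G$-torsor over a dense open subset of $\mathbb A^1_F$ is \emph{unramified} at a closed point, if its restriction to the completed local field comes from the completed local ring. A torsor which is unramified at all missing points extends to $\mathbb A^1_F$ by formal patching. Its fibers at rational points are therefore isomorphic.
\end{ntt}

\begin{ntt}[Algebras of degree $3$]\label{ntt:alg}
Here and in \ref{ntt:H} we assume that $F$ contains a primitive cube root of unity $\zeta$, and we identify $\mu_3$ with $\zz/3\zz$. An object with an automorphism $\theta$ of order $3$ can then be twisted \emph{by $\theta$ along} $f\in F^\times$, using the class of $f$ in $\HH^1(F,\mu_3)$. We write the Brauer group additively, denote by $(a,b)$ the symbol algebra of degree $3$, and identify algebras of degree $3$ with their Brauer classes.

An invertible element $x$ of a central simple algebra $B$ of degree $3$ is \emph{Kummer}, if $\Trd x=\Trd x^2=0$. In this case $x^3=\Nrd x$, and $B=(\Nrd x,b)$ for some $b$. With a suitable sign convention for symbols, the twist of $B$ by conjugation with $x$ along $f$ is $B+(\Nrd x,f)$.

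Rost's chain lemma \cite{Ro} states that one can pass between any two presentations of a division algebra of degree $3$ as a symbol by changing one slot at a time.
\end{ntt}

\begin{ntt}[The subgroup of type $3\A_2$]\label{ntt:H}
Let $G_0$ be split. Its Lie algebra has the $\zz/3\zz$-grading
$$\g_0=\bigl(\fsl(V_0)\oplus\fsl(V_1)\oplus\fsl(V_2)\bigr)\oplus W\oplus W^*,$$
where $V_i=F^3$ and $W=V_0\otimes V_1\otimes V_2$. The part of degree zero is the Lie algebra of the subgroup
$$H=\SL_3^3/\{(z_0,z_1,z_2)\in\mu_3^3\mid z_0z_1z_2=1\}.$$
The center of $H$ is generated by $z=(\zeta,1,1)$, and $H/\langle z\rangle=\PGL_3^3$. Hence an $H$-torsor determines three algebras $B_0,B_1,B_2$ of degree $3$ with $B_0+B_1+B_2=0$, and every such triple occurs. Two $H$-torsors with the same algebras differ by a twist by $z$. One of the $27$-dimensional representations contains $V_1\otimes V_0^*$, so we may identify $Z$ with $\mu_3$ in such a way that the induced $G_0$-torsor has $t=B_1-B_0$.

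Let $p\in\SL_3$ be the cyclic permutation of the standard basis $e_0,e_1,e_2$, and put $\rho=(p,p,p)\in H$. The fixed space of $\rho$ in $\g_0$ has dimension $6+9+9=24$. We call $\theta\in G_\xi(F)$ \emph{special}, if it is conjugate to $\rho$ over $\bar F$, and we write $\xi^{\theta,f}$ for the twist of $\xi$ by $\theta$ along $f$. The element $\theta$ is again a rational point of the twisted group, and $(\xi^{\theta,f})^{\theta,g}=\xi^{\theta,fg}$.

The preimage of $\langle\theta\rangle$ in the simply connected cover is a commutative extension of $\zz/3\zz$ by $\mu_3$ of exponent $3$. Its connecting map is the cup product with a class in $\HH^1(F,\mu_3)$. Thus there is a unique $m(\theta)\in F^\times/F^{\times3}$ such that
$$t(\xi^{\theta,f})=t(\xi)+(m(\theta),f)$$
for all $f$ in all field extensions of $F$. Twisting by $\theta$ does not change $m(\theta)$.

Now twist $H$ by a torsor with algebras $B_i$. We call a rational point $\theta$ of the twisted group \emph{Kummer}, if its images in the three groups $\PGL_1(B_i)$ are represented by Kummer elements $x_i$. Such a $\theta$ is conjugate to $\rho$ over $\bar F$. A triple of Kummer elements with reduced norms $a_0,a_1,a_2$ comes from some $\theta$ if and only if $a_0a_1a_2$ is a cube. Twisting by $\theta$ along $f$ replaces $B_i$ with $B_i+(a_i,f)$. In particular, $m(\theta)=a_1/a_0$.
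\end{ntt}

\begin{ntt}[Triples of root elements]\label{ntt:triples}
Let $G$ be an adjoint group of type $\E_6$ or $\E_8$ with Lie algebra $\g$, and let $X\subset\mathbb P(\g)$ be the variety of root lines. It is the variety of parabolic subgroups of type $2$ or $8$ respectively, and it is rational as soon as it has a rational point.

We call a subalgebra of $\g$ \emph{standard}, if over $\bar F$ it is conjugate to the $\fsl_3$ attached to a root subsystem $\A_2$. The centralizer of a standard subalgebra has type $2\A_2$ or $\E_6$ respectively.

The set $U\subset X^3$ of triples which generate a standard subalgebra is open and nonempty. Indeed, three root elements generate a Lie algebra of dimension at most $8$ by \cite[\S5]{CSUW}. So the triples generating a semisimple algebra of dimension $8$ form an open, hence irreducible, subset of $X^3$. It contains the triple of matrix units $(E_{01},E_{12},E_{20})$ of a standard $\fsl_3$. The conjugacy class of a semisimple subalgebra is open in the variety of subalgebras \cite{Ri}, so all the algebras obtained in this way are conjugate.
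\end{ntt}

\section{Springer type theorem for quadratic extensions}

In this section $\cd F\le2$. We begin by making $G_\xi$ isotropic over a cubic extension. The extension is found inside a group of type $\E_8$.

\begin{prop}\label{prop:cubic}
If $\ind\xi=9$, then $\ind\xi_L=3$ for some cubic field extension $L/F$.
\end{prop}
\begin{proof}
Let $A$ be the division algebra of degree $9$ over $K$ representing $t(\xi)_K$. If $K\ne F$, choose a unitary involution $\tau$ on $A$. Let $M$ be the quotient of $\SL_1(A)$, respectively of $\SU(A,\tau)$, by its central subgroup of order $3$.

The split group of type $\E_8$ contains $\SL_9/\mu_3$, and a Chevalley involution acts on this subgroup by an outer automorphism. Twisting by this involution along $K/F$, we get a group of type $\E_8$ containing a group $M_1$ of which $M$ is an inner form. The obstruction to lifting the class of $M$ from $\HH^1(F,M_1^{ad})$ to $\HH^1(F,M_1)$ is killed by $3$, and its restriction to $K$ is $\pm3[A]=0$. So it vanishes, and $M$ embeds in a group $\widehat G$ of type $\E_8$.

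The group $\widehat G$ splits over every extension of $K$ which splits $A$. By the Merkurjev--Suslin theorem the class of $A$ is a sum of symbols over $K(\zeta)$. Hence $\widehat G$ splits over a tower of cyclic extensions of degrees $2$ and $3$, and so $\widehat G$ is split by \ref{ntt:cd}(iv).

Let $\theta$ generate the center of $M_{\bar F}$. It has order $3$, and its fixed space in $\widehat\g$ is $\Lie M$, of dimension $80$. By Kac's classification \cite[Chapter~8]{Kac} all such elements are conjugate. One of them is the element $(p,p,p,p)$ of the subgroup of type $4\A_2$, and it permutes $E_{01},E_{12},E_{20}$ in the first factor. Thus $(v,\theta v,\theta^2v)\in U$ for all $v$ in a nonempty open subset of $X$. As $X$ is rational, this subset contains an $F$-point $v$.

The triple is stable under the Galois group. So the standard subalgebra $\s$ generated by it and the centralizer $\mathfrak e$ of $\s$ are defined over $F$ and $\theta$-stable. An automorphism of order dividing $3$ fixes a subspace of dimension $\ge2$ in $\fsl_3$ and of dimension $\ge24$ in $\mathfrak e_6$, again by Kac's classification. Take a nonzero $F$-point $x$ of $\s^\theta\subset\Lie M\subset A$. It has trace zero, and its centralizer in $\Lie M$ has dimension $\ge24$. So $K[x]$ is neither $K$ nor a maximal subfield of $A$, i.e., $[K[x]:K]=3$.

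If $K=F$, put $L=F[x]$. Otherwise $\tau(x)=-x$, and we let $L$ be the fixed field of $\tau$ in $K[x]$.
\end{proof}

\begin{lem}\label{lem:standard}
If $\ind\xi$ divides $9$, then $\g_\xi$ contains a standard subalgebra $\s$ defined over $F$. If $L/F$ is a cubic field extension with $\ind\xi_L\le3$, then $\s$ can be chosen so that $\s_L$ contains a nonzero nilpotent element.
\end{lem}
\begin{proof}
Let $L$ be such an extension, or $L=F^3$ if $\ind\xi\le3$. One of the two is available by Proposition~\ref{prop:cubic}. By \ref{ntt:cd}(iii) the variety $R_{L/F}(X_L)$ is rational. Hence there is $v\in X(L)$ whose three conjugates form a point of $U$. They generate the required subalgebra.
\end{proof}

Next we define operations $\psi^n$ on $\HH^1(F,G_0)$. Let $\mathfrak c=\g_0/\!\!/G_0$, and let $\kappa\colon\mathfrak c\to\g_0^{reg}$ be a Kostant section. It exists over $F$, since $G_0$ is quasi-split. We recall from \cite{Ko} (see also \cite[\S2.1]{Ngo}) that the action map $G_0\times\mathfrak c\to\g_0^{reg}$ is smooth and surjective, that the centralizers of regular elements form a smooth commutative group scheme, and that the irregular elements have codimension $3$.

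Let $E$ be a torsor with class $\xi$, let $S$ be an $F$-scheme, and let $x\in\g_\xi^{reg}(S)$. Write $x_0$ for the value of $\kappa$ at the image of $x$ in $\mathfrak c(S)$, and $J_x$ for the centralizer of $x_0$ in $G_0$. The points of $E$ carrying $x_0$ to $x$ form a $J_x$-torsor $P_x$ over $S$, which induces $E_S$. As $J_x$ is commutative, we can form the multiple $n[P_x]$. Let $\psi^n(\xi,x)$ be its image in $\HH^1(S,G_0)$.

\begin{lem}\label{lem:psi}
\begin{enumerate}
\item[(a)] The class $\psi^n(\xi)=\psi^n(\xi,x)$ does not depend on the choice of $x\in\g^{reg}_\xi(F)$. The operations $\psi^n$ commute with field extensions, and $\psi^m\psi^n=\psi^{mn}$.
\item[(b)] If $\xi$ and $\xi'$ agree over a quadratic extension, then $\psi^2(\xi)=\psi^2(\xi')$.
\item[(c)] If $\ind\xi$ divides $9$, then $\psi^4(\xi)=\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $x,x'\in\g_\xi^{reg}(F)$. For a general $x''$ the affine lines through $x,x''$ and through $x',x''$ lie in $\g_\xi^{reg}$. Taking these lines for $S$ and applying \ref{ntt:line}, we get the independence of $x$, and with it the compatibility with field extensions. The element $x_0$ is fixed by $J_x$, so it defines a point $y$ of $\g_{\psi^n(\xi)}$ with $[P_y]=n[P_x]$. This gives the last formula.

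(b) Let $\varphi\colon E\to E'$ be an isomorphism over the quadratic extension $F'$, and put $g=\varphi^{-1}\bar\varphi\in G_\xi(F')$. The $F$-points of $R_{F'/F}(G_\xi)$ are dense, so we can choose $\varphi$ in such a way that the centralizer of $g$ is a maximal torus $T$. Since $\bar g=g^{-1}$, this torus is defined over $F$.

For a regular $F$-point $x$ of $\Lie T$ we have $\bar\varphi(x)=\varphi(x)$, so $x'=\varphi(x)$ is an $F$-point of $\g_{\xi'}$. Now $J_x=J_{x'}$, and $\varphi$ identifies $P_x$ with $P_{x'}$ over $F'$. Taking corestrictions gives $2[P_x]=2[P_{x'}]$.

(c) The subalgebra of Lemma~\ref{lem:standard} and its centralizer give a subgroup $H'\subset G_\xi$ which is a form of $H$. Let $T$ be a maximal torus of $H'$, and let $x\in\Lie T$ be regular in $\g_\xi$. Then $J_x\simeq T$, and under the twisting bijection $\HH^1(F,G_\xi)\simeq\HH^1(F,G_0)$ the class $\psi^4(\xi)$ corresponds to the image of $3[P_x]\in\HH^1(F,T)$.

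The kernel of the simply connected cover $\widetilde H'\to H'$ is killed by $3$. So multiplication by $3$ on $T$ factors through the preimage of $T$ in $\widetilde H'$. The image of $3[P_x]$ therefore comes from $\HH^1(F,\widetilde H')$, which is trivial by \ref{ntt:cd}(i).
\end{proof}

\begin{thm}\label{thm:quad}
Let $\cd F\le2$, and let $\xi,\xi'\in\HH^1(F,G_0)$ have indices dividing $9$. If $\xi$ and $\xi'$ agree over a tower of quadratic extensions of $F$, then $\xi=\xi'$.
\end{thm}
\begin{proof}
Suppose the tower has $n$ steps. Going down the tower with parts (a) and (b) of Lemma~\ref{lem:psi}, we get $\psi^{2^n}(\xi)=\psi^{2^n}(\xi')$. By part (c), $\xi=\psi^{4^n}(\xi)=\psi^{4^n}(\xi')=\xi'$.
\end{proof}

\section{Serre Conjecture II for groups of type $\E_6$}

Until Theorem~\ref{thm:main} we assume that $\cd F\le2$ and that $F$ is \emph{quadratically closed}. Then $G_0$ is split, $\zeta\in F$, and all cubic extensions of $F$ are cyclic.

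The element $z$ lies in the first factor $\SL_3$ of $H$. So by \ref{ntt:cd}(i) an $H$-torsor over $F$ is determined by its three algebras. We write $[B_0,B_1,B_2]$ for its image in $\HH^1(F,G_0)$.

\begin{lem}\label{lem:red}
Let $\s\subset\g_\xi$ be a standard subalgebra. Then $\xi$ is induced by an $H$-torsor such that $\s=\Lie\SL_1(B_0)$. An element of order $3$ of $G_\xi(F)$ which normalizes $\s$ lies in the corresponding twisted form of $H$.
\end{lem}
\begin{proof}
The class $\xi$ comes from the normalizer $N$ of $\fsl(V_0)$ by \cite[I, Proposition~37]{Se}. The group $N$ normalizes $H$, and $N/H$ acts faithfully on the Dynkin diagram $3\A_2$, preserving the first component. So $N/H$ is a constant $2$-group. It has no elements of order $3$, and $\HH^1(F,N/H)=1$, because $F$ is quadratically closed.
\end{proof}

The next lemma will control the ramification of our families.

\begin{lem}\label{lem:local}
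Let $m,f\in F^\times$, let $F_1/F$ be an arbitrary field extension, and let $c\in F_1^\times$. There is an $H$-torsor over $F_1$ with algebras $(c/m,f)$, $(c,f)$, $(cm,f)$ whose image in $\HH^1(F_1,G_0)$ comes from $\HH^1(F,G_0)$.
\end{lem}
\begin{proof}
Choose $d=\operatorname{diag}(1,\zeta,\zeta^2)^{\pm1}$ so that the twist of the matrix algebra by $d,p$ along $c,f$ is $(c,f)$. The elements
$$\delta=(d,d,d),\qquad\varepsilon=(d^{-1},1,d),\qquad\rho,\qquad z$$
of $H$ commute and have order $3$. For every $\lambda\in F^\times$ the twist of the trivial torsor by them along $c,m,f,\lambda$ has the required algebras.

The weights $\alpha_j$ of the vectors $e_j\otimes e_j\otimes e_j\in W$ are three roots with sum zero. They define a subgroup $S\simeq\SL_3$ of $G_0$. Its center is generated by $\alpha_0^\vee(\zeta)\alpha_1^\vee(\zeta^2)=\delta^{\pm1}$. Since $\alpha_j(\varepsilon)=1$, the element $\varepsilon$ centralizes $S$. Since $\alpha_j(z)=\zeta$, the element $z$ acts on $S$ as conjugation with $d^{\pm1}$. Finally, $\rho$ permutes the $\alpha_j$ cyclically, so it acts as conjugation with a monomial matrix whose cube is some $r\in F^\times$.

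Consequently, the twist of $S$ by $\varepsilon,\rho,z$ along $m,f,\lambda$ is $\SL_1$ of the algebra $(r\lambda^{\pm1},f)$. Choose $\lambda$ so that this algebra splits. The remaining twist by $\delta$ along $c$ then comes from $\HH^1(F_1,\SL_3)=1$. So the image in $\HH^1(F_1,G_0)$ is the same as for $c=1$.
\end{proof}

Fix a division algebra $D$ of degree $3$ over $F$ and an element $f\in F^\times$. For $u\in D^\times$ put
$$Y_u=\{x\in D\mid \Trd x=\Trd x^2=\Trd (xu)=\Trd (xu)^2=0\}.$$
For a nonzero $x\in Y_u$ both $x$ and $xu$ are Kummer. With $a=\Nrd x$ and $m=\Nrd u$ we define
$$\xi(x,u)=\bigl[(a/m,f),\ D+(a,f),\ -D+(am,f)\bigr].$$
This is the twist of $[0,D,-D]$ along $f$ by a Kummer element $\theta$ with norms $a/m$, $a$, $am$. So its Tits class is $D+(m,f)$, and the twisted group contains a special element $\theta$ with $m(\theta)=m$.

\begin{prop}\label{prop:line}
If $Y_u$ contains a two-dimensional linear subspace $Q$, then $\xi(x,u)$ is the same for all nonzero $x\in Q$.
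\end{prop}
\begin{proof}
The reduced norm restricts to a cubic form $\Phi$ on $\mathbb P^1=\mathbb P(Q)$ without rational zeros. So $\Phi$ vanishes at a single closed point $q$ of degree $3$, and $D$ splits over $F(q)$.

We first construct an $H$-torsor $\cP$ over $\mathbb P^1\setminus\{q\}$ whose fiber at every rational point $x$ induces $\xi(x,u)$. Take the constant torsor with algebras $0,D,-D$ and twist it by the $\SL_3$-torsor given by the vector bundle $\mathcal V=\cO(-1)\oplus\cO\oplus\cO(1)$. Let $y\colon\mathcal V\to\mathcal V(1)$ be the identity on $\cO$ and on $\cO(1)$, and the map $\Phi/m\colon\cO(-1)\to\cO(2)$ on the remaining summand. Let $x$ be the tautological section of $D\otimes\cO(1)$. Outside $q$ the sections $y$, $x$, $xu$ are Kummer, and the product of their reduced norms is $\Phi^3$. Hence they define a section of order $3$ of the twisted group scheme $H$. Let $\cP$ be the twist by this section along $f$.

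Over the completed local field $F_q$ at $q$ the algebras of $\cP$ are $(\Phi/m,f)$, $(\Phi,f)$, $(\Phi m,f)$. By Lemma~\ref{lem:local} there is $\lambda\in F_q^\times$ such that the twist of $\cP$ by $z$ along $\lambda$ induces an unramified $G_0$-torsor over $F_q$. Twists by $z$ do not change the algebras, so they do not change the fibers at rational points. The form $\Phi$ defines a class in $\HH^1(\mathbb P^1\setminus\{q\},\mu_3)$. After twisting $\cP$ by $z$ along a power of this class we may assume that $\lambda\in F(q)^\times$.

Since $[F(q):F]=3$, we can write $\lambda=\ell(q)$, where $\ell$ is a quotient of two linear forms over $F$. If $\ell$ is constant, then the twist of $\cP$ by $z$ along $\ell$ induces a $G_0$-torsor which is unramified on $\mathbb P^1$, and we are done by \ref{ntt:line}.

Otherwise $\ell$ is a coordinate on $\mathbb P^1$. For $e\in F^\times$ define $\pi\colon\mathbb A^1\to\mathbb P^1$ by $\ell=es^3$, and twist $\pi^*\cP$ by $z$ along $e$. In the completed local fields at the points over $q$ the elements $e$, $\ell$ and $\lambda$ agree modulo cubes. So the induced $G_0$-torsor is unramified on $\mathbb A^1$, and its fibers at $s=0$ and $s=1$ are isomorphic. Thus $\xi(x,u)$ takes the same value at $\ell=e$ and at $\ell=0$. The substitution $\ell=s^{-3}$ does the same for $\ell=1$ and $\ell=\infty$.
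\end{proof}

\begin{prop}\label{prop:indep}
The class $\xi(x,u)$ depends only on $D$, on $f$ and on the Brauer class $(\Nrd u,f)$.
\end{prop}
\begin{proof}
Let $C\subset D$ be a cubic subfield containing $u$, and let $\sigma$ generate its Galois group. The set
$$\Pi_u=\{y\in D\mid yc=\sigma(c)y\text{ for all }c\in C\}$$
is a three-dimensional linear subspace contained in $Y_u$. By Proposition~\ref{prop:line} the class $\xi(y,u)$ is the same for all nonzero $y\in\Pi_u$.

Given a nonzero $x\in Y_u$, the two linear equations $\Trd(xy)=\Trd(xuyu)=0$ have a nonzero solution $y\in\Pi_u$. The span of $x$ and $y$ lies in $Y_u$, so $\xi(x,u)=\xi(y,u)$. Thus $\xi(x,u)$ does not depend on $x$.

Now suppose that $(\Nrd u',f)=(\Nrd u,f)$. The set $\Pi_u\cap Y_{u'}$ is cut out in $\Pi_u$ by one linear and one quadratic equation. As $F$ is quadratically closed, it contains some $x\ne0$. The triples of algebras defining $\xi(x,u)$ and $\xi(x,u')$ coincide.
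\end{proof}

Every $m\in F^\times$ is the reduced norm of some $u\in D$. We denote the resulting class by $\xi(D,m,f)$. These classes can be recognized by their special elements.

\begin{prop}\label{prop:recog}
Let $\ind\xi=9$ and $t(\xi)=D+(m,f)$, where $D$ has degree $3$. If $G_\xi(F)$ contains a special element $\theta$ with $m(\theta)=m$, then $\xi=\xi(D,m,f)$.
\end{prop}
\begin{proof}
Put $\eta=\xi^{\theta,f^{-1}}$. Then $t(\eta)=D$ has index $3$, so the variety $X$ of the group $G_\eta$ is rational by \ref{ntt:cd}(iii). The element $\theta\in G_\eta(F)$ is conjugate to $\rho$ over $\bar F$, and $\rho$ permutes $E_{01},E_{12},E_{20}\in\fsl(V_0)$. So there is $v\in X(F)$ with $(v,\theta v,\theta^2v)\in U$.

This triple generates a $\theta$-stable standard subalgebra which contains nonzero nilpotent elements. By Lemma~\ref{lem:red} we have $\eta=[0,D,-D]$, and $\theta$ lies in the twisted form of $H$.

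Let $\theta_0,\theta_1,\theta_2$ be the images of $\theta$ in the three factors $\PGL_3$ over $\bar F$. The element $\theta_0$ has three distinct eigenvalues. Otherwise the images of the rank one matrices $v,\theta v,\theta^2v$ would span a proper subspace of $V_0$, and these matrices could not generate $\fsl_3$. Hence $\theta$ and $\theta^2$ have trace zero on $W$ and on $W^*$. The fixed space of $\theta$ therefore has dimension
$$2+\dim\fsl_3^{\theta_1}+\dim\fsl_3^{\theta_2}+18.$$
This number is $24$, so $\theta_1$ and $\theta_2$ have distinct eigenvalues too, and $\theta$ is Kummer.

Represent $\theta_1$ and $\theta_2$ by Kummer elements $x\in D$ and $xu\in D^{op}$. The norms of $\theta$ modulo cubes are $\Nrd x/\Nrd u$, $\Nrd x$ and $\Nrd xu$. So $m(\theta)=\Nrd u$, and $\xi=\eta^{\theta,f}=\xi(x,u)=\xi(D,m,f)$.
\end{proof}

Suppose that $D+(m,f)$ has index $9$. Proposition~\ref{prop:recog} gives
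\begin{equation}\label{eq:slot}
\xi(D,m,f)=\xi(D',m,f')\quad\text{if } D+(m,f)=D'+(m,f').
\end{equation}
In particular, the second slot of the symbol $(m,f)$ may be changed. By Proposition~\ref{prop:indep} so may the first. Rost's chain lemma now yields
\begin{equation}\label{eq:symbol}
\xi(D,m,f)=\xi(D,m',f')\quad\text{if } (m,f)=(m',f').
\end{equation}

It remains to find special elements. This is the only step which needs quartic extensions.

\begin{lem}\label{lem:kummer}
Assume in addition that $F$ has no field extension of degree $4$. Then the twist of $H$ by any $H$-torsor contains a Kummer element.
\end{lem}
\begin{proof}
Over $\bar F$ the stabilizer in $H$ of a general vector of $W$ is conjugate to $\langle\delta,\rho\rangle\simeq(\zz/3\zz)^2$. It is the $3$-torsion of the Jacobian of the genus one curve attached to a $3\times3\times3$ cube (see \cite[\S5.1]{BH} and \cite{Nu}). All its nontrivial elements are Kummer.

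The twist of $W$ is a vector space over $F$, so the twisted group contains a form of this stabilizer. The Galois group permutes its four subgroups of order $3$. There are no orbits of length $2$ or $4$, so one of these subgroups is defined over $F$. Its generators are rational, since $F$ is quadratically closed.
\end{proof}

\begin{prop}\label{prop:unique}
Assume in addition that $F$ has no field extension of degree $4$. If $t(\xi)=t(\xi')$ has index $9$, then $\xi=\xi'$.
\end{prop}
\begin{proof}
Choose $L=F(\sqrt[3]{l})$ as in Proposition~\ref{prop:cubic}. By Lemmas~\ref{lem:standard} and \ref{lem:red} we have $\xi=[B_0,B_1,B_2]$ with $B_0$ split by $L$, say $-B_0=(l,c)$.

Let $\theta$ be a Kummer element given by Lemma~\ref{lem:kummer}, with norms $a_0,a_1,a_2$. Write $B_0=(a_0,f)$, and put $m=a_1/a_0=m(\theta)$ and $D=B_1-(a_1,f)$. Then $D$ is an algebra of degree $3$, and
$$t(\xi)=B_1-B_0=D+(m,f).$$
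Applying Proposition~\ref{prop:recog} and then \eqref{eq:symbol}, \eqref{eq:slot}, \eqref{eq:symbol} in turn, we get
$$\xi=\xi(D,m,f)=\xi(D,f,m^{-1})=\xi(B_1,f,a_0)=\xi(B_1,l,c).$$
The same field $L$ serves for $\xi'$, so $\xi'=\xi(B_1',l,c')$ for some $B_1'$ and $c'$. Now $\xi=\xi'$ by \eqref{eq:slot}.
\end{proof}

We return to arbitrary fields. We say that $\mathfrak A_4$ is \emph{involved} in the absolute Galois group of $F$, if some finite extension of $F$ has a Galois extension with group $\mathfrak A_4$.

\begin{thm}\label{thm:main}
Let $F$ be a field of characteristic $0$ with $\cd F\le2$, and let $G$ be a simply connected group of inner or outer type $\E_6$ over $F$ whose Tits algebra has index dividing $9$.
\begin{enumerate}
\item[(a)] Every $G$-torsor is split by an extension of degree dividing $3$, and also by a finite tower of extensions of degrees $2$ and $4$.
\item[(b)] A $G$-torsor split by a tower of quadratic extensions is trivial.
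\item[(c)] If $\mathfrak A_4$ is not involved in the absolute Galois group of $F$, then $\HH^1(F,G)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $G^{ad}=G_\xi$. A class $\alpha\in\HH^1(F,G)$ determines $\xi'\in\HH^1(F,G_0)$ with $t(\xi')=t(\xi)$. By \ref{ntt:cd}(ii), $\alpha$ is trivial over an algebraic extension of $F$ if and only if $\xi$ and $\xi'$ agree over it. So (b) follows from Theorem~\ref{thm:quad}. The first half of (a) follows from Proposition~\ref{prop:cubic} and \ref{ntt:cd}(iii).

Let $\Omega$ be an algebraic extension of $F$ which has no extensions of degree $2$ or $4$. Then $\alpha_\Omega$ is trivial, by Proposition~\ref{prop:unique} if $\ind\xi_\Omega=9$, and by \ref{ntt:cd}(iii) otherwise. One obtains such an $\Omega$ by transfinitely adjoining roots of irreducible polynomials of degrees $2$ and $4$. Every finite subset of it lies in a finite tower of such extensions. This proves (a).

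Finally, let $\Omega$ be the quadratic closure of $F$. The only transitive subgroup of $\mathfrak S_4$ without a subgroup of index $2$ is $\mathfrak A_4$. So a quartic extension of $\Omega$ would give an $\mathfrak A_4$-extension of $\Omega$, and hence of a finite extension of $F$. Under the hypothesis of (c) there is none. Therefore $\alpha_\Omega$ is trivial, and $\alpha$ is trivial by (b).
\end{proof}

\end{document}
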